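# K-theory of the Carey–Phillips–Putnam–Rennie algebras for all parameters, and a torsion-free counterexample to the HK conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li proved that, for an algebraic integer $\lambda$, the K-theory of the Kirchberg algebra $\mathcal Q^\lambda$ is the direct sum of the homology groups of its groupoid. We compute both sides for every $\lambda$. The two formulas differ by an explicit mod 2 operation. Li's theorem extends to all algebraic numbers of degree at most 5, and it fails in degree 6. One sextic gives a counterexample to Matui's HK conjecture in which the isotropy groups, the homology and the K-theory are all torsion-free. We also answer Li's questions on the order of the unit and on which Kirchberg algebras occur.

## 1. Introduction

Let $1\ne\lambda>0$, $\Gamma_\lambda=\mathbb Z[\lambda,\lambda^{-1}]$ and $G_\lambda=\Gamma_\lambda\rtimes\langle\lambda\rangle$. The group $G_\lambda$ acts on the real line with the points of $\Gamma_\lambda$ doubled. Let $\mathcal G_\lambda$ be the reduction of the transformation groupoid to the unit interval. It is a minimal, effective, amenable, Hausdorff ample groupoid with torsion-free isotropy. Its C\*-algebra is the unital UCT Kirchberg algebra $\mathcal Q^\lambda$ of [CPPR]. Matui's HK conjecture [M1] predicts
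$$K_i(\mathcal Q^\lambda)\cong\bigoplus_{j\ge0}H_{2j+i}(\mathcal G_\lambda),\qquad i=0,1.\tag{HK}$$

### Previous results

The K-groups for rational and transcendental $\lambda$, and for some algebraic units, were computed in [CPPR]. Li [Li, Theorem 1.4] computed both sides of (HK) for all algebraic integers and showed that they agree. He left the other algebraic numbers open, and asked [Li, §6]:

1. How general is (HK)?
2. Is every UCT Kirchberg algebra with finitely generated K-groups of equal rank some $\mathcal Q^\lambda$?
3. If $\lambda$ has primitive minimal polynomial $f\in\mathbb Z[T]$, does $[1]\in K_0(\mathcal Q^\lambda)$ have order $|f(1)|$?

Since then, Tanner [Tan] has identified the topological full groups of these and more general groupoids with Stein's groups. Matui [M2] has classified them when the translation group has rank at least 2 and the slope group is finitely generated. Li and Miller [LM] give spectral sequences for the homology and K-theory of the groupoids, and acyclicity criteria.

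The rational form of (HK) is a case of a theorem of Proietti and Yamashita [PY]. For other groupoids the integral conjecture has counterexamples [Sc, De, Ch]; see [M3] for a recent account. As observed in [PY], those failures are tied to torsion in the isotropy groups or in K-theory.

The Pimsner–Voiculescu and Wang sequences determine both sides of (HK) up to extension. For algebraic integers the quotient groups are free, so the extensions split. In general they need not split. Our main theorem determines them.

### Notation

Let $A$ be a countable torsion-free abelian group and $\varphi\in\operatorname{Aut}A$. Put $E=\Lambda A$, $V=A/2A$, and
$$N_k=\ker(1-\varphi\mid\Lambda^kA),\qquad C_k=\operatorname{coker}(1-\varphi\mid\Lambda^kA).$$
Then $E$ is torsion-free, $E/2E=\Lambda V$, and $C_k/2C_k$ is the space of coinvariants of $\Lambda^kV$.

Fix an ordered basis $(v_i)$ of $V$. For $u=\sum u_iv_i$ and $u'=\sum u_i'v_i$, set
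$$q(u)=\sum_{i<j}u_iu_j\,v_i\wedge v_j,\qquad u*u'=\sum_iu_iu_i'\,v_i.$$
For a basis element $v_I=\bigwedge_{i\in I}v_i$ of $\Lambda V$, define
$$W^+v_I=\sum_{i\in I}q(\varphi v_i)\wedge\varphi v_{I\setminus\{i\}},\qquad 
W^-v_I=\sum_{i<j\text{ in }I}(\varphi v_i*\varphi v_j)\wedge\varphi v_{I\setminus\{i,j\}}.$$
Reducing mod 2, applying $W^\pm$ and passing to coinvariants gives homomorphisms
$$w^\pm:N_k\to C_{k\pm1}/2C_{k\pm1}.$$

Next, let $N$ and $C$ be abelian groups with $N$ torsion-free, and let $w:N\to C/2C$ be a homomorphism. Choose $x_\alpha\in N$ lifting a basis of $N/2N$, and $y_\alpha\in C$ lifting $w(x_\alpha)$. Define
$$C\oplus_wN=\Big(C\oplus N\oplus\bigoplus_\alpha\mathbb Zt_\alpha\Big)\Big/\langle 2t_\alpha-y_\alpha-x_\alpha\rangle .$$
The results below hold for any of these choices. A subscript $[i]$ denotes the sum over all degrees $k\ge0$ with $k\equiv i \pmod 2$. The subscripts ev and odd denote sums over *positive* even and odd degrees.

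### New results

**Theorem A.** *For every $(A,\varphi)$ as above,*
$$K_i(C^*(A\rtimes_\varphi\mathbb Z))\cong C_{[i]}\oplus_{w^++w^-}N_{[i+1]},\qquad H_{k+1}(A\rtimes_\varphi\mathbb Z)\cong C_{k+1}\oplus_{w^+}N_k .$$
*For every $1\neq\lambda>0$, taking $A=\Gamma_\lambda$ and $\varphi$ to be multiplication by $\lambda$,*
$$K_0(\mathcal Q^\lambda)\cong C_{\rm odd}\oplus_{w^++w^-}N_{\rm ev},\qquad K_1(\mathcal Q^\lambda)\cong C_{\rm ev}\oplus_{w^++w^-}N_{\rm odd},$$
*and $[1]$ corresponds to $1\in C_1=\Gamma_\lambda/(1-\lambda)\Gamma_\lambda$. The right-hand sides of (HK) are given by the same formulas with $w^-$ deleted.*

For algebraic $\lambda$, let $f$ be its primitive minimal polynomial. A *relation* is a nonempty set of roots of $f$ with product 1.

**Theorem B.** *The two sides of (HK) always have isomorphic torsion subgroups, and they become isomorphic after tensoring with $\mathbb Z[1/2]$. Moreover, (HK) holds unless $\lambda$ is algebraic and all of the following are true:*

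1. *there are relations of two consecutive sizes;*
2. *$\lambda$ has degree at least 6 and norm $\pm1$, and is not an algebraic integer;*
3. *$f \bmod 2$ has a nonzero root of multiplicity at least 3 in $\overline{\mathbb F}_2$.*

The numbers 6 and 3 are both sharp.

**Theorem C.** *Let $p\equiv5\pmod{24}$ be prime, and let $\lambda$ be a positive root of*
$$f=p(T^3-T-1)(T^3+T^2-1)+T^2(T+1)^2 .$$
*Then $K_1(\mathcal Q^\lambda)$ and $H_{\rm odd}(\mathcal G_\lambda)$ are not isomorphic, even modulo torsion.*

*For $p=5$ we have $f=5T^6+5T^5-4T^4-13T^3-4T^2+5T+5$. In this case $K_*(\mathcal Q^\lambda)$ and $H_*(\mathcal G_\lambda)$ are torsion-free. With $\tau=\lambda+1+\lambda^{-1}$,*
$$H_{\rm odd}(\mathcal G_\lambda)\cong\mathbb Z[\tau]\oplus\mathbb Z[\tfrac15]^6,\qquad K_1(\mathcal Q^\lambda)\cong\big(\mathbb Z[\tau]+\mathbb Z\tfrac{\tau^2}2\big)\oplus\mathbb Z[\tfrac15]^6 .$$

To my knowledge, this is the first counterexample to the HK conjecture with no torsion in isotropy, homology or K-theory. The last theorem answers Li's third question positively and his second negatively.

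**Theorem D.** *Let $\lambda$ be algebraic.*

1. *The class $[1]$ has order $|f(1)|$ and generates a direct summand of $K_0(\mathcal Q^\lambda)$.*
2. *$K_*(\mathcal Q^\lambda)$ is finitely generated if and only if $\lambda$ is an algebraic unit or has no relation.*
3. *Writing $K_i=K_i(\mathcal Q^\lambda)$, the number $\dim_{\mathbb F_2}K_0/2K_0+\dim_{\mathbb F_2}K_1[2]$ is odd or at most 2.*

Here $M[\ell]$ is the subgroup of $M$ killed by $\ell$. By (3), the pair $(\mathbb Z^r\oplus(\mathbb Z/2)^s,\mathbb Z^r)$ does not occur when $r+s\ge4$ is even. So the answer to the second question is negative in every rank, even up to stable isomorphism. For example, $\mathcal O_3\otimes\mathcal O_3\otimes\mathcal O_3$ does not occur. We do not determine the exact range of the invariant.

### Results and ideas used

We use two results of Li, valid for all $1\neq\lambda>0$ [Li, Corollary 4.5 and Proposition 5.5].

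* **(L1)** $K_i(\mathcal Q^\lambda)\cong K_{i+1}(C^*(G_\lambda))/K_{i+1}(C^*\langle\lambda\rangle)$. The unit corresponds to the class of the unitary given by $1\in\Gamma_\lambda$.
* **(L2)** $H_0(\mathcal G_\lambda)\cong C_1$, and $H_k(\mathcal G_\lambda)\cong H_{k+1}(G_\lambda)$ for $k\ge1$.

Our use of the automorphism $-1$ of $A$ is a form of what is known as Lieberman's trick. The operation $w^+$ is a relative of the 2-torsion characteristic classes of lattices of Charlap and Vasquez [CV].

## 2. Algebraic lemmas

Each element of $C\oplus_wN$ has a unique representative $y+x+\sum n_\alpha t_\alpha$ with $n_\alpha\in\{0,1\}$. Sending it to $2x+\sum n_\alpha x_\alpha$ gives an exact sequence
$$0\to C\to C\oplus_wN\to N\to0.\tag{1}$$

**Lemma 1.** *Let $0\to C\xrightarrow{j}K\xrightarrow{r}N\to0$ be exact, and let $\sigma:N\to K$ be a homomorphism with $r\sigma=2$. Suppose each $x\in N$ has a lift $z$ with $2z-\sigma(x)=j(y)$, where $y$ represents $w(x)$. Then this extension is equivalent to (1).*

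*Proof.* Changing $z$ by $j(c)$ changes $y$ by $2c$. So $x_\alpha$ has a lift $z_\alpha$ with $2z_\alpha=\sigma(x_\alpha)+j(y_\alpha)$. The maps $j$, $\sigma$ and $t_\alpha\mapsto z_\alpha$ define a morphism of extensions that is the identity on $C$ and on $N$. ∎

**Lemma 2.** *Let $P$ be a $\mathbb Z/2$-graded, graded-commutative ring with an automorphism $\varphi$ and an equivariant exact sequence*
$$0\to\Lambda V\xrightarrow{\varepsilon}P\xrightarrow{r}E\to0 .$$
*Assume that $r$ is a ring homomorphism and that $\varepsilon(y)\eta=\varepsilon(y\wedge r\eta)$ for $\eta\in P$. Let $\kappa\in\{0,1\}$. Suppose there are odd elements $[a]$, for $a\in A$, with $r[a]=a$, $\varphi[a]=[\varphi a]$ and*
$$[a+b]=[a]+[b]+\varepsilon(a\wedge b),\qquad[a]^2=\kappa\,\varepsilon(a).\tag{2}$$
*If $\eta\in P$ lifts a $\varphi$-fixed element $x\in E$, then $\varphi\eta-\eta=\varepsilon(y)$, where $y$ represents $(w^++\kappa w^-)(x)$.*

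*Proof.* Since $E$ is torsion-free, $0\to\Lambda V\to P/2P\to\Lambda V\to0$ is exact. The ring $P/2P$ is commutative, and the image of $\varepsilon$ has square zero. By (2), the image of $[a]$ in $P/2P$ depends only on $a\bmod 2A$, and
$$[u]=\sum u_i[v_i]+\varepsilon(q(u))\qquad(u\in V).$$

Define a linear section $s:\Lambda V\to P/2P$ by $s(v_I)=\prod_{i\in I}[v_i]$. Expand $\varphi s(v_I)=\prod_{i\in I}[\varphi v_i]$ using the last formula.

* The terms containing $\varepsilon$ sum to $\varepsilon(W^+v_I)$.
* The monomials in the $[v_j]$ without repetition sum to $s(\varphi v_I)$.
* The monomials with exactly one pair of equal indices sum to $\kappa\,\varepsilon(W^-v_I)$.
* All other monomials vanish, since $[v]^3=0$ and $[v]^2[v']^2=0$.

Thus $\varphi s=s\varphi+\varepsilon(W^++\kappa W^-)$. Modulo 2 we have $\eta=s(x)+\varepsilon(y')$ for some $y'$. Hence $y=(W^++\kappa W^-)x+(\varphi-1)y'$. ∎

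We also need a description of $w^-$ that uses no basis. Let $R=\operatorname{Sym}(V)/(v^2-v:v\in V)$, and let $R_k$ be the image of the polynomials of degree at most $k$. Then $R_k/R_{k-1}=\Lambda^kV$.

**Lemma 3.** *The map from the invariants of $\Lambda^kV$ to the coinvariants of $\Lambda^{k-1}V$ induced by $W^-$ is the connecting map of*
$$0\to\Lambda^{k-1}V\to R_k/R_{k-2}\to\Lambda^kV\to0.\tag{3}$$
*That is, it is computed by lifting and applying $\varphi-1$.*

*Proof.* Put $s(v_I)=\prod_{i\in I}v_i$. The same expansion, now with $v_j^2=v_j$, gives $\varphi s\equiv s\varphi+sW^-$ modulo $R_{k-2}$. ∎

This connecting map commutes with extension of scalars to $\overline{\mathbb F}_2$. For $u\in V\otimes\overline{\mathbb F}_2$ we have $u^2=\bar u$ in $R\otimes\overline{\mathbb F}_2$, where the bar applies Frobenius to the coefficients.

## 3. Proof of Theorem A: K-theory

We use K-theory with compact supports. For a homeomorphism $g$ of a locally compact space $Z$, the mapping torus $M_gZ$ has a natural exact sequence
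$$K^{-1}(Z)\xrightarrow{1-g^*}K^{-1}(Z)\xrightarrow{j_g}K^0(M_gZ)\xrightarrow{r_g}K^0(Z)\xrightarrow{1-g^*}K^0(Z).\tag{4}$$

**Lemma 4.** *Let $g,h$ be commuting homeomorphisms of $Z$. Let $z\in K^0(M_gZ)$ and $\eta\in K^0(M_hZ)$ satisfy $r_gz=r_h\eta$. Then there is $y\in K^{-1}(Z)$ with*
$$h^*z-z=j_g(y),\qquad g^*\eta-\eta=-j_h(y).$$

*Proof.* Let $F$ be the topological group of based maps from the one-point compactification of $Z$ to $\Omega U$. Then $\pi_0F=K^0(Z)$. By translation, the fundamental group of every component of $F$ is $K^{-1}(Z)$.

Elements of $K^0(M_gZ)$ are homotopy classes of pairs $(\xi,\alpha)$, where $\alpha$ is a path in $F$ from $\xi$ to $g^*\xi$. Adding $j_g(y)$ inserts a loop representing $y$ into $\alpha$.

Since $r_gz=r_h\eta$, we can write $z=(\xi,\alpha)$ and $\eta=(\xi,\gamma)$ with the same $\xi$. Sliding along $\gamma$ shows that $h^*z=(\xi,\ \gamma\cdot h^*\alpha\cdot(g^*\gamma)^{-1})$. So $h^*z-z=j_g(y)$ for the loop
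$$y=\gamma\cdot h^*\alpha\cdot(g^*\gamma)^{-1}\cdot\alpha^{-1}.$$
Exchanging the roles of $g$ and $h$ gives the inverse loop. ∎

Let $X$ be the Pontryagin dual of $A$. There is a natural isomorphism of $\mathbb Z/2$-graded rings $K^*(X)\cong E$, under which $a\in A$ is the class of the character $a:X\to\mathbb T$. This is standard for tori, and the general case follows by continuity.

Put $Z_n=X\times\mathbb R^n$. Let $\varphi$ act on $X$ by duality and trivially on $\mathbb R^n$. Let $\iota$ act by $-1$ on both factors. Then
$$\iota^*=1\text{ on }K^0(Z_n)=E_{[n]},\qquad\iota^*=-1\text{ on }K^{-1}(Z_n)=E_{[n+1]}.\tag{5}$$
We first compute on the mapping torus of $\iota$, and then transfer the result to that of $\varphi$ by Lemma 4.

**Step 1: the ring $P$.** Put $P^n=K^0(M_\iota Z_n)$. By (4) and (5) there are exact sequences
$$0\to E_{[n+1]}/2\xrightarrow{\varepsilon}P^n\xrightarrow{r}E_{[n]}\to0 .$$
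Pull back exterior products along the closed embedding
$$M_\iota Z_{m+n}\to M_\iota Z_m\times M_\iota Z_n,\qquad[x,u,v,t]\mapsto([x,u,t],[x,v,t]).$$
This gives an associative product $P^m\times P^n\to P^{m+n}$ for which $r$ is multiplicative.

The map $\varepsilon$ is extension by zero from $Z_m\times(0,1)$. The pullback of $\eta\in P^n$ to $Z_n\times[0,1]$ is the pullback of $r\eta$. Hence $\varepsilon(y)\eta=\varepsilon(y\wedge r\eta)$. Signs do not matter here, since $2\varepsilon=0$.

When $X$ is a point, $r:P^2\to\mathbb Z$ is an isomorphism. Let $\omega$ be the lift of the Bott class, and pull it back to every $X$. By the five lemma, multiplication by $\omega$ is an isomorphism $P^n\to P^{n+2}$.

The group $O(n)$ acts on $P^n$ through $\pi_0O(n)$, and a reflection sends $\omega$ to $-\omega$. So for $n\ge2$ it acts by the determinant. Applying this to the exchange of $\mathbb R^m$ and $\mathbb R^n$ shows that the product is graded-commutative. Identifying $P^n$ with $P^{n+2}$ by $\omega$, we obtain a $\mathbb Z/2$-graded ring $P$, natural in $A$.

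**Step 2: the relations (2) hold with $\kappa=1$.** For $A=\mathbb Ze$, exactly one of the two lifts of $e$ to $P^1$ vanishes on restriction to $0\in X$. Call it $[e]$. For general $A$, define $[a]$ by naturality under the map $e\mapsto a$. Then $r[a]=a$ and $\varphi[a]=[\varphi a]$.

Take $A=\mathbb Ze_1\oplus\mathbb Ze_2$, so that $X=\mathbb R^2/\mathbb Z^2$. The Poincaré line bundle $L$ is the quotient of $\mathbb R^2\times\mathbb C$ by
$$(x,y,z)\sim(x+m,\ y+n,\ e^{2\pi imy}z),\qquad m,n\in\mathbb Z.$$
The involution $(x,y,z)\mapsto(-x,-y,z)$ lifts $\iota$, so $L$ defines a line bundle $\mathcal L$ on $M_\iota X$. Replacing $L$ by its dual if necessary, we have $r([\mathcal L]-1)=e_1\wedge e_2$.

The bundle $L$ is equivariantly trivial on both coordinate circles. The kernel of $r$ on $P^0$ is $\varepsilon(V)$, which is detected on these two circles. Therefore
$$[\mathcal L]=1+[e_1][e_2].\tag{6}$$

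Restrict $L$ to the diagonal circle. The involution acts by $+1$ on the fibre over $0$ and by $-1$ on the fibre over $1/2$. In a trivialisation it has the form $(x,z)\mapsto(-x,c(x)z)$, where
$$c(x)c(-x)=1,\qquad c(0)=1,\qquad c(1/2)=-1.$$
So $c$ has odd winding number.

A nowhere zero section of $\mathcal L$ over the resulting Klein bottle would give a homotopy of maps $\mathbb R/\mathbb Z\to\mathbb C^\times$ from some $d(x)$ to $c(-x)d(-x)$. That would make the winding number of $c$ even. Hence $\mathcal L$ is nontrivial there, and taking determinants shows that its K-theory class is not 1.

By (6), $[e]^2\ne0$. Since $r([e]^2)=0$, it follows that $[e]^2=\varepsilon(e)$. By naturality, $[a]^2=\varepsilon(a)$ for all $a$.

Next, $[e_1+e_2]-[e_1]-[e_2]$ lies in $\ker r$ and vanishes at $0\in X$. So it equals $\nu\,\varepsilon(e_1\wedge e_2)$ for some $\nu\in\mathbb F_2$. The factor $e^{2\pi imy}$ is multiplicative in $y$, and the involution does not change $z$. Thus on the 3-torus, (6) gives
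$$1+[e_1][e_2+e_3]=(1+[e_1][e_2])(1+[e_1][e_3]).$$
Hence
$$\nu\,\varepsilon(e_1\wedge e_2\wedge e_3)=-[e_1]^2[e_2][e_3]=\varepsilon(e_1\wedge e_2\wedge e_3),$$
and $\nu=1$. This proves (2).

**Step 3: the extension.** Let $K=K^0(M_\varphi Z_n)=K^{-n}(M_\varphi X)$. By (4),
$$0\to C_{[n+1]}\xrightarrow{j}K\xrightarrow{r}N_{[n]}\to0$$
is exact. By (5), $\iota^*$ acts as $-1$ on the subgroup and as $1$ on the quotient. So $\sigma(x)=z+\iota^*z$ is independent of the lift $z$ of $x$, and it defines a homomorphism with $r\sigma=2$.

Choose a lift $\eta\in P^n$ of $x$. Lemma 4 gives $y$ with
$$2z-\sigma(x)=z-\iota^*z=j(y),\qquad\varphi\eta-\eta=\varepsilon(y).$$
By Lemma 2, $y$ represents $(w^++w^-)(x)$. By Lemma 1, $K\cong C_{[n+1]}\oplus_{w^++w^-}N_{[n]}$.

There is a natural isomorphism $K_i(C(X)\rtimes\mathbb Z)\cong K^{-i-1}(M_\varphi X)$ which identifies, up to sign, the Pimsner–Voiculescu sequence with the mapping torus sequence ([Pa], [Bl, §§10.2–10.4]). This proves the formula for $K_i(C^*(A\rtimes\mathbb Z))$.

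The equivariant maps $\{0\}\to X\to\{0\}$ split off $K_*(C^*(\mathbb Z))$, which accounts for exactly the terms $C_0$ and $N_0$. Note that $w^\pm$ vanishes on $N_0$ and $w^-$ vanishes on $N_1$. Applying Lemma 1 to the quotient and using (L1) gives the formulas for $K_*(\mathcal Q^\lambda)$. The unit corresponds to $\pm1\in C_1$, and the sign can be absorbed into the isomorphism. ∎

## 4. Proof of Theorem A: homology

Let $S$ be the bar complex of $A$ with coefficients in $\mathbb Z$. With the shuffle product it is a graded-commutative differential graded ring in which $[a]^2=0$. Its homology is $E$, and $[a_1]\cdots[a_k]$ represents $a_1\wedge\dots\wedge a_k$ [Br, §§V.5–V.6]. Define
$$\pi:S\to E\otimes\mathbb Q,\qquad\pi[a_1|\dots|a_k]=\tfrac1{k!}\,a_1\wedge\dots\wedge a_k .$$
Counting shuffles shows that $\pi$ is multiplicative. The sum defining $\pi\partial$ telescopes to zero. So $\pi$ sends each cycle to its homology class in $E$.

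Let $D$ be the subring of $S$ generated by the 1-cycles $[a]$. By the universal property of $\Lambda A$, the kernel $J$ of $\pi:D\to E$ is the ideal generated by the elements
$$[a]+[b]-[a+b]=\partial[a|b].$$
So every $d\in J$ equals $\partial c$ for some $c$ with $2\pi(c)\in E$. Any other choice of $c$ differs by a cycle. Hence $2\pi(c)\in E$ for every choice, and
$$\theta(d)=2\pi(c)\bmod 2E$$
is well defined. It satisfies $\theta(dd')=\theta(d)\wedge\pi(d')$ for $d'\in D$, and $\theta(\partial[a|b])=a\wedge b$.

Form the square-zero extension $D\oplus\Lambda V$, with $D$ acting through $\pi$ and with the parity of $\Lambda V$ reversed. Its quotient by the ideal $\{(d,\theta d):d\in J\}$ satisfies the hypotheses of Lemma 2 with $\kappa=0$. Therefore, if $d\in D$ has degree $k$ and represents $x\in N_k$, then $\theta(\varphi d-d)$ represents $w^+(x)$.

The homology of $A\rtimes\mathbb Z$ is that of the mapping cone of $\varphi-1$ on $S$. Thus $H_{k+1}(A\rtimes\mathbb Z)$ consists of the pairs $(d,c)\in S_k\oplus S_{k+1}$ with $\partial d=0$ and $\partial c=\varphi d-d$, modulo the pairs
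$$(\partial c',\ \varphi c'-c'+\partial c'').$$
It sits in the Wang sequence $0\to C_{k+1}\xrightarrow{j}H_{k+1}\xrightarrow{r}N_k\to0$.

Every class has a representative with $d\in D$. For such a representative, put $\psi(d,c)=2\pi(c)\in C_{k+1}$. This is well defined, because $\partial c'\in D$ implies $2\pi(c')\in E$.

Since $\psi j=2$, the map $z\mapsto2z-j\psi(z)$ factors as $\sigma r$, and $r\sigma=2$. Moreover $2z-\sigma(rz)=j\psi(z)$, and $\psi(z)$ represents $w^+(rz)$. Lemma 1 gives $H_{k+1}\cong C_{k+1}\oplus_{w^+}N_k$. Together with (L2), this completes the proof of Theorem A. ∎

## 5. Proofs of Theorems B and D

For algebraic $\lambda$, Gauss's lemma gives $\Gamma_\lambda=\mathbb Z[T^{\pm1}]/(f)$. The eigenvalues of $\varphi$ on $\Lambda^k\Gamma_\lambda\otimes\mathbb C$ are the products of $k$ distinct roots. So the common rank $r_k$ of $N_k$ and $C_k$ is the number of relations of size $k$, for $k\ge1$.

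For a prime $\ell$, the space $\Gamma_\lambda/\ell\Gamma_\lambda$ is finite-dimensional, and the snake lemma gives
$$\dim\big(\Lambda^k(\Gamma_\lambda/\ell\Gamma_\lambda)\big)^\varphi=\dim C_k/\ell C_k=\dim N_k/\ell N_k+\dim C_k[\ell].\tag{7}$$
We use the standard fact that the torsion subgroup of an abelian group is a direct summand if it is finite.

**Lemma 5.** *Let $f_0\in\mathbb Z_\ell[T]$ be the monic factor of $f$ whose roots are the roots of $f$ that are $\ell$-adic units. Put $L_\ell=\mathbb Z_\ell[T]/(f_0)$. Then, equivariantly,*
$$\Lambda^k\Gamma_\lambda\otimes\mathbb Z_\ell=\Lambda^kL_\ell\oplus(\text{a }\mathbb Q_\ell\text{-vector space}).$$
*The torsion subgroup of $C_k$ is finite, and its $\ell$-part is the torsion of $\operatorname{coker}(1-\varphi\mid\Lambda^kL_\ell)$.*

*Proof.* By Hensel's lemma, $f=f_0f_1$ with $f_1\equiv cT^m\pmod\ell$ and $c\not\equiv0$. The element $f_1$ is invertible in $L_\ell$, because it is invertible modulo $\ell$. So
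$$\Gamma_\lambda\otimes\mathbb Z_\ell=L_\ell\times\mathbb Z_\ell[T^{\pm1}]/(f_1).$$
The second factor vanishes modulo $\ell$, so it is a $\mathbb Q_\ell$-algebra. Taking exterior powers gives the decomposition and the description of the $\ell$-part, which is finite.

Let $a$ be the product of the leading and constant coefficients of $f$. Then $C_k[1/a]$ is finitely generated over $\mathbb Z[1/a]$. So only finitely many primes contribute torsion. ∎

**Proof of Theorem B.** By (1), the torsion subgroup of $C\oplus_wN$ is that of $C$. Also, $C\oplus_wN$ contains $C\oplus N$ with quotient killed by 2. This proves the first sentence.

If $\lambda$ is transcendental or an algebraic unit, then $E$ is free abelian. So each $N_k$ is free, all the extensions split, and (HK) holds. Now assume that (HK) fails, so that $\lambda$ is algebraic and not a unit.

(1) Suppose no two relations have consecutive sizes. Note that $N_1=0$. Whenever $k\ge2$ and $N_k\ne0$, the groups $C_{k\pm1}$ are finite. So on both sides of (HK), the $y_\alpha$ can be chosen in the finite group $\operatorname{tors}C$. Then (1) is the pushout of an extension of the torsion-free group $N$ by a finite group, and such an extension splits. So (HK) holds, a contradiction.

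(2) Let $d=\deg f$. Multiplying together the Galois conjugates of a relation shows that a positive power of the norm of $\lambda$ is 1. So the norm is $\pm1$. As $\lambda$ is not a unit, it is not an algebraic integer.

Since $\pm1$ is not a root of $f$, there are no relations of size $1$ or $d-1$. By (1), either $d\ge6$, or $d=5$ and there is a relation of size 2. A relation of size 2 makes inversion a fixed-point-free involution of the roots, so $d$ is even. Hence $d\ge6$.

(3) Suppose all nonzero roots of $f\bmod2$ have multiplicity at most 2. Then the Jordan blocks of $\varphi$ on $V\otimes\overline{\mathbb F}_2$ have size at most 2.

For each block $U$, the quotient map $\operatorname{Sym}U\to\Lambda U$ has an equivariant graded linear section. Only degree 2 needs comment. If $\varphi u_1=\alpha u_1$ and $\varphi u_2=\alpha(u_1+u_2)$, send $u_1\wedge u_2$ to $u_2(u_1+u_2)$.

Tensor these sections together and map to $R\otimes\overline{\mathbb F}_2$. This splits (3) equivariantly over $\overline{\mathbb F}_2$. By Lemma 3, $w^-=0$. So (HK) holds by Theorem A, a contradiction. ∎

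**Proof of Theorem D.** (1) The unit generates $C_1=\mathbb Z[T^{\pm1}]/(f,T-1)=\mathbb Z/f(1)$. This is a summand of $\operatorname{tors}K_0=\bigoplus_{k\text{ odd}}\operatorname{tors}C_k$. The latter group is finite by Lemma 5, so it is a summand of $K_0$.

(2) If $\lambda$ is a unit, then $E$ is finitely generated. If there is no relation, the K-groups are finite by Lemma 5.

Otherwise, for some prime $\ell$, some root of $f$ is not an $\ell$-adic unit. The Galois group is transitive on the roots, so this root belongs to a relation, say of size $k$. Then 1 is an eigenvalue of $\varphi$ on the vector space summand in Lemma 5. So $N_k\otimes\mathbb Z_\ell$ contains $\mathbb Q_\ell$. Thus $N_k$, which is a quotient of a K-group, is not finitely generated.

(3) Since the $N_k$ are torsion-free, (1) and (7) show that the number in question is
$$\sum_{k\text{ odd}}\dim C_k/2C_k+\sum_{k\ge2\text{ even}}\big(\dim N_k/2N_k+\dim C_k[2]\big)=\dim(\Lambda V)^\varphi-1 .$$
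Let $n=\dim V$. As $V$ is a cyclic module, $\dim V^\varphi\le1$. So the number is at most 2 if $n\le2$.

Suppose $n\ge3$. Consider the nondegenerate quadratic form
$$Q\Big(\sum x_Iv_I\Big)=\sum_{\{I,I^c\}}x_Ix_{I^c}$$
on $\Lambda V$. It is invariant under permutations of the $v_i$. The transvection $v_1\mapsto v_1+v_2$ changes it by
$$\sum_{J\subseteq\{3,\dots,n\}}x_{J\cup\{1\}}\,x_{J'\cup\{1\}},\qquad J'=\{3,\dots,n\}\setminus J .$$
Since $J\ne J'$, the terms cancel in pairs. So $GL_n(\mathbb F_2)$ preserves $Q$.

The Dickson invariant $g\mapsto\operatorname{rank}(1-g)\bmod2$ is a homomorphism $O(Q)\to\mathbb Z/2$ [Tay, Theorem 11.43]. It vanishes on the perfect group $GL_n(\mathbb F_2)$. Hence $\dim(\Lambda V)^\varphi=2^n-\operatorname{rank}(1-\varphi)$ is even. ∎

## 6. Proof of Theorem C

We have $f(0)=f(-1)=p$ and $f(1)=4-p<0$. In particular, $f$ has a positive root. Write $\Gamma=\Gamma_\lambda$.

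**Step 1: the polynomial.** Put $g_b=T^3-T-1+b(T^2+T)$. Expanding gives
$$f=p\,g_b\,g_{1-b}\quad\text{whenever } pb^2-pb+1=0,$$
$$f=T^3\,h(T+1+T^{-1}),\qquad h(Y)=p(Y^3-2Y^2-3Y-1)+Y+1 .$$
The quadratic $pb^2-pb+1$ is irreducible mod 2, and $h$ is irreducible mod 3. The field $\mathbb Q(\lambda)$ contains a root of each, namely $-(\lambda^3-\lambda-1)/(\lambda^2+\lambda)$ and $\tau$. So it has degree 6, and $f$ is the primitive minimal polynomial of $\lambda$.

Put $B=\mathbb Z[\tau]=\mathbb Z[Y]/(h)$. Then
$$\Gamma=B\oplus B\lambda,\quad B/2B=\mathbb F_2[\tau]/(\tau^3),\quad B/pB=\mathbb F_p,\quad\Gamma/p\Gamma=\mathbb F_p[T]/(T+1)^2 .$$
By the last equality, $\Lambda^k\Gamma$ is $p$-divisible for $k\ge3$. Also, $\Gamma[1/p]$ is free of rank 6 over $\mathbb Z[1/p]$. Hence $N_k$ and $C_k$ are finitely generated $\mathbb Z[1/p]$-modules for $k\ge3$.

**Step 2: fixed spaces.** Let $F$ be an algebraically closed field in which $p(p-4)\ne0$, and choose $b\in F$ with $pb^2-pb+1=0$. The three roots of $g_b$ have product 1, and none of them is $\pm1$. So no product of two of them, equal or not, is 1. The roots of $g_{1-b}$ are their inverses.

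It follows that $\Gamma\otimes F\cong U\oplus U^*$, where $U=F[T]/(g_b)$ is cyclic of determinant 1, and that
$$\Lambda^2(\Gamma\otimes F)\cong U^*\oplus\operatorname{End}U\oplus U,$$
$$\Lambda^3(\Gamma\otimes F)\cong\Lambda^3U\oplus\Lambda^3U^*\oplus(U\otimes U)\oplus(U^*\otimes U^*).$$
The centraliser of a cyclic operator on $U$ has dimension 3, and $\Lambda^{6-k}$ is dual to $\Lambda^k$. So for $k=1,\dots,6$ the fixed spaces have dimensions
$$0,\ 3,\ 2,\ 3,\ 0,\ 1.\tag{8}$$
Taking $F=\mathbb C$ shows that these are also the ranks $r_k$.

Let $\delta:\Lambda^2_{\mathbb Z}\Gamma\to\Lambda^2_B\Gamma\cong B$ be the natural surjection. Since $\varphi$ has determinant 1 over $B$, it induces a surjection $\delta:C_2\to B$. Both groups have rank 3, so its kernel is $\operatorname{tors}C_2$.

**Step 3: the image of $\delta w^-:N_3\to B/2B$ is $\{0,\tau^2\}$.** The space $N_3/2N_3$ has dimension 2 and injects into $(\Lambda^3V)^\varphi$. By (8), the two are equal.

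Extend scalars to $F=\overline{\mathbb F}_2$. Here $b=\zeta$ is a primitive cube root of unity, and $g_\zeta=(T-\zeta)^3$. So $V\otimes F=U\oplus\bar U$, and the fixed space in degree 3 is $\Lambda^3U\oplus\Lambda^3\bar U$.

On $U$ write $\varphi=\zeta(1+n)$, where $n^3=0\ne n^2$. Choose a basis $u_3$, $u_2=nu_3$, $u_1=n^2u_3$. In $R\otimes F$ we have
$$\begin{aligned}(\varphi-1)(u_1u_2u_3)&=u_1(u_2+u_1)(u_3+u_2)-u_1u_2u_3\\&=u_1\bar u_2+\bar u_1u_3+\bar u_1u_2 .\end{aligned}$$
By Lemma 3,
$$\delta w^-(u_1\wedge u_2\wedge u_3)=\delta(u_1\wedge\bar u_2)+\delta(\bar u_1\wedge u_3)+\delta(\bar u_1\wedge u_2).$$

On $U$ we have $\tau=\varphi+1+\varphi^{-1}=n+\zeta^2n^2$. So $u_1=\tau^2u_3$ and $u_2\in\tau U$, and the same holds with bars. The form $\delta$ is bilinear over $F[\tau]/(\tau^3)$. So the first and third terms vanish, and the second is $\tau^2\delta(\bar u_3\wedge u_3)$.

The vectors $u_3,\bar u_3$ generate $V\otimes F$ over $F[\tau]/(\tau^3)$, so $\delta(\bar u_3\wedge u_3)$ is a unit. Thus $\Lambda^3U$ maps onto $F\tau^2$, and by symmetry so does $\Lambda^3\bar U$. This proves the claim.

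**Step 4: an invariant.** For an abelian group $M$, let $\rho(M)$ be the quotient of $M$ by the common kernel of all homomorphisms $M\to\mathbb Z_p$. It depends only on $M/\operatorname{tors}M$.

Put $B'=B+\mathbb Z\tau^2/2$. Since $h\equiv Y+1\pmod p$, Hensel's lemma gives a field embedding $e:\mathbb Q(\tau)\to\mathbb Q_p$ with $e(B')\subset\mathbb Z_p$.

By Theorem A and (8), both $K_1(\mathcal Q^\lambda)$ and $H_{\rm odd}(\mathcal G_\lambda)$ have the form
$$M=(C_2\oplus C_4\oplus C_6)\oplus_wN_3,$$
with $w=w^++w^-$ and $w=w^+$ respectively. Define $\Phi:M\to\mathbb Q(\tau)$ to be $\delta$ on $C_2$ and zero on $C_4\oplus C_6\oplus N_3$, and set $\Phi(t_\alpha)=\Phi(y_\alpha)/2$. By Step 3, the image of $\Phi$ is $B'$ in the first case. It is $B$ in the second, since $w^+$ takes values in $C_4/2C_4$.

The subgroup $C_4\oplus C_6\oplus N_3$ is $p$-divisible, and $\ker\Phi$ is torsion modulo this subgroup. So every homomorphism $M\to\mathbb Z_p$ kills $\ker\Phi$. The homomorphism $e\Phi$ kills nothing more. Hence
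$$\rho(K_1(\mathcal Q^\lambda))\cong B',\qquad\rho(H_{\rm odd}(\mathcal G_\lambda))\cong B .$$

**Step 5: $B$ and $B'$ are not isomorphic as groups.** Suppose $\chi:B\to B'$ is an isomorphism, and put $c=\chi(1)$. The homomorphism $B\to\mathbb Z_p$ given by $x\mapsto e(\chi(x)-cx)$ kills $\mathbb Z$. Since $B=\mathbb Z+pB$, its image is $p$-divisible, hence zero. So $B'=cB$.

Now tensor with $\mathbb Z_{(2)}$. Then $B_{(2)}$ has basis $1,\tau,\tau^2$, and $B'_{(2)}$ has basis $1,\tau,\tau^2/2$. Since $p\equiv1\pmod4$, the equation $h(\tau)=0$ reads
$$\tau^3=2\tau^2+2\alpha\tau+4\beta,\qquad\alpha=\tfrac{3p-1}{2p}\in\mathbb Z_{(2)},\quad\beta=\tfrac{p-1}{4p}\in\mathbb Z_{(2)} .$$
Thus $\tau^3/2\in B_{(2)}$, and
$$(\tau^2/2)^2=\tau^3/2+\alpha\tau^2/2+\beta\tau\in B'_{(2)}.$$
So $B'_{(2)}=cB_{(2)}$ is stable under multiplication by $\tau^2/2$. Then $B_{(2)}$ is stable too, which is false because $\tau^2/2\notin B_{(2)}$. This proves the first assertion of Theorem C.

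**Step 6: the case $p=5$.** Now Step 2 applies in every characteristic $\ell\ne5$. For such $\ell$ we have $\dim N_k/\ell N_k=r_k$, so (7) and (8) give $C_k[\ell]=0$.

For $\ell=5$ and $k\ge1$, the fixed space in $\Lambda^k(\mathbb F_5[T]/(T+1)^2)$ is zero unless $k=2$, when it has dimension 1. So $C_k[5]=0$ for $k\ne2$. Also $C_2\cong B\oplus\operatorname{tors}C_2$ and $\dim C_2/5C_2=1=\dim B/5B$. So the finite group $\operatorname{tors}C_2$ has no 5-part.

Hence all $C_k$ are torsion-free. By Theorem A and (1), so are $K_*(\mathcal Q^\lambda)$ and $H_*(\mathcal G_\lambda)$.

Finally, $\ker\Phi$ is torsion-free and contains $C_4\oplus C_6\oplus N_3\cong\mathbb Z[1/5]^6$ with index dividing 4. So $\ker\Phi\cong\mathbb Z[1/5]^6$. It is a direct summand of the finitely generated $\mathbb Z[1/5]$-module $M[1/5]$, because the quotient is torsion-free. Restricting a retraction to $M$ gives $M\cong\Phi(M)\oplus\mathbb Z[1/5]^6$. ∎
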